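\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[inline]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\title{Truncation strata meeting the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We study which polarized truncated Barsotti-Tate groups of level $m$ occur as the $p^m$-torsion of a supersingular abelian variety in characteristic $p>2$. For $m=1$, Muller and Shimada have given combinatorial criteria. We prove that for every $m\geq 2$ the question is at least as hard as solving arbitrary polynomial equations. To a system of equations we attach, in polynomial time, a level $m$ stratum of the Siegel moduli space whose intersection with the supersingular locus is smoothly equivalent, after perfection, to the variety of solutions. In the opposite direction, we show that the $p$-rank is the only obstruction, at every level, once supersingular factors may be added. As an application, recognizing the $p^2$-torsion of supersingular abelian varieties is NP-hard.
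\end{abstract}

\maketitle

\section*{Introduction}

An abelian variety $A$ in characteristic $p$ carries a tower of finite group schemes $A[p]\subset A[p^2]\subset\cdots$, and each of them cuts the moduli space into strata. The strata on which the polarized $p^m$-torsion is constant were studied by Wedhorn \cite{Wed} and Vasiu \cite{Vas08}. For $m=1$ they are the Ekedahl-Oort (EO) strata of \cite{Oo01}, and for large $m$ they are the central leaves of \cite{Oo04}. The question of how much $A[p^m]$ knows about the Newton polygon of $A$ goes back to Traverso.

Let $p$ be an odd prime, let $\mathcal A_g$ be the Siegel moduli stack in characteristic $p$, and let $\mathcal S_g$ be its supersingular locus. We ask which level $m$ strata meet $\mathcal S_g$. Both ends of the range are understood. If $m\geq g/2$, then $A[p^m]$ determines the Newton polygon, see \cite{NV} and the refinements in \cite{LNV}. If $m=1$, the question is one of non-emptiness for basic affine Deligne-Lusztig varieties at Iwahori level, which was settled in \cite{GHN} and \cite{Sch}. Muller \cite{Mul} and Shimada \cite{Shi} recently turned this into explicit combinatorial criteria, and deduced that almost every EO stratum of $p$-rank zero meets $\mathcal S_g$. For unpolarized groups of level one, see also \cite{Zie}. It is natural to look for a similar criterion at the intermediate levels.

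Our first result is that the problem becomes universal as soon as $m\geq2$. Given polynomial equations defining an affine variety $Y$, we construct a level $m$ stratum of some $\mathcal A_g$, with $g$ polynomial in the size of the equations. Theorem \ref{thm:main} states that this stratum meets $\mathcal S_g$ if and only if $Y$ is non-empty, and that the intersection is smoothly equivalent to $Y$ after perfection. The level $m-1$ stratum which contains it always meets $\mathcal S_g$, so the full difficulty reappears at each level. In particular, these intersections satisfy a perfect version of Murphy's law in the sense of Vakil \cite{Vak}. They are closed subvarieties of the intersections considered by Muller and Shimada, by Proposition \ref{prop:closed}.

The proof does not use Mn\"ev's theorem. We build a Dieudonn\'e module all of whose level $m$ perturbations become, after division by $\sqrt p$, crystals with Hodge slopes $(-1,0,\ldots,0,1)$. As for the height of a K3 surface \cite{GK}, supersingularity is then the vanishing of a sequence of scalars. These scalars are the output of a semilinear system in which the perturbation acts as a feedback, a point of view borrowed from control theory. The main step is to design the system so that the output vanishes exactly on a prescribed variety. The general tools are in Section \ref{sec:lifts}, and the construction is in Section \ref{sec:proof}.

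We then show that all these obstructions are unstable. By Theorem \ref{thm:stable}, if $A$ has $p$-rank zero and $m$ is arbitrary, there is a supersingular $Z$ such that $A\times Z$ has the polarized $p^m$-torsion of a supersingular abelian variety. More generally, the $p$-rank is the only invariant of $A[p^m]$ which survives the addition of supersingular factors. This is proved in Section \ref{sec:stable}.

Finally, Section \ref{sec:application} contains two applications over finite fields. Deciding whether a level $m$ stratum meets $\mathcal S_g$ takes polynomial time for $m=1$, by Muller's criterion, and we show that it is NP-hard for every $m\geq2$. We also find truncated groups over $\mathbb F_p$ which come from supersingular abelian varieties only over extensions of degree superpolynomial in $g$.

\section{Truncation strata and quadratic systems}\label{sec:statement}

We fix an odd prime $p$ and an algebraically closed field $k$ of characteristic $p$. Let $W=W(k)$, with Frobenius $\sigma$. For a scalar, vector or matrix $G$ and $j\in\mathbb Z$, we write $G^{(j)}\coloneqq\sigma^j(G)$. From now on, $\mathcal A_g$ is the moduli stack of principally polarized abelian varieties of dimension $g$ over $k$.

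\subsection{The truncation stratification}

\begin{definition}
A \textit{polarized Dieudonn\'e module} is a free $W$-module $M$ of rank $2g$, with a perfect alternating form and a $\sigma$-linear map $F:M\to M$ such that $\langle Fx,Fy\rangle=p\langle x,y\rangle^{\sigma}$. Then $V\coloneqq pF^{-1}$ preserves $M$. We call $M$ \textit{supersingular} if all its slopes are $1/2$.

The \textit{level $m$ truncation} of $M$ is $M/p^mM$, equipped with $F$, $V$ and the form. A \textit{polarized $\mathrm{BT}_m$-module} is an object isomorphic to such a truncation. It is called \textit{supersingular} if it is the truncation of at least one supersingular module.
\end{definition}

We use the following known facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Polarized Dieudonn\'e modules with the same Newton polygon become isomorphic after inverting $p$, see \cite{Oo04} Section 3. Each of them is the module of a principally polarized abelian variety over $k$, see \cite{Har} Proposition 5.3.
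\item The morphism $A\mapsto A[p^m]$ from $\mathcal A_g$ to the stack $\mathcal{BT}_m$ of principally quasi-polarized truncated Barsotti-Tate groups of level $m$ is smooth, see \cite{Wed} (2.17) and (6.4).
\item Over a perfect ring, $p$-divisible groups and commutative finite flat $p$-groups are classified by their Dieudonn\'e modules, compatibly with duality. This is a theorem of Gabber, see \cite{Lau} Theorem D and the paragraph following it.
\end{enumerate}

\begin{definition}
Let $B$ be a polarized $\mathrm{BT}_m$-module of rank $2g$. The \textit{truncation stratum} $\mathcal A_{g,B}\subseteq\mathcal A_g$ is the inverse image of the residual gerbe of $\mathcal{BT}_m$ at $B$.
\end{definition}

This is a smooth locally closed substack, whose $k$-points are the abelian varieties with level $m$ truncation isomorphic to $B$. By (F1), it meets $\mathcal S_g$ if and only if $B$ is supersingular.

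\subsection{The stratum attached to a quadratic system}

A morphism of perfect schemes is \textit{perfectly smooth} if it is, \'etale locally on the source, the perfection of a smooth morphism, see \cite{Zhu} Appendix A. Such morphisms are open, and they are stable under composition and base change.

\begin{definition}
Two $k$-schemes of finite type are \textit{perfectly equivalent} if some perfect scheme admits perfectly smooth surjections onto both of their perfections. For a substack of $\mathcal A_g$, we apply this after adding a full level structure of level at least $3$ and prime to $p$.
\end{definition}

A \textit{quadratic system} in the unknowns $t_1,\ldots,t_n$ is a list of equations
\begin{equation}\label{eq:system}
\alpha_l(t)\,\beta_l(t)=\gamma_l(t),\qquad 1\leq l\leq s,
\end{equation}
where $\alpha_l,\beta_l,\gamma_l\in k[t_1,\ldots,t_n]$ have degree at most one. Every affine scheme of finite type over $k$ is defined by such a system, as one sees by introducing an unknown for each multiplication. We can now state the main theorem.

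\begin{theorem}\label{thm:main}
Let $m\geq2$, and let $Y\subseteq\mathbb A^n_k$ be defined by the system \eqref{eq:system}. Put
\begin{equation*}
r\coloneqq 4n+3s+2,\qquad g\coloneqq 224\,m\,r^3(r+1)+2m+1.
\end{equation*}
There is an explicit polarized $\mathrm{BT}_m$-module $B$ of rank $2g$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the truncation $B/p^{m-1}B$ is supersingular,
\item $\mathcal A_{g,B}\cap\mathcal S_g\neq\emptyset$ if and only if $Y\neq\emptyset$,
\item $\mathcal A_{g,B}\cap\mathcal S_g$ is perfectly equivalent to $Y$.
\end{enumerate}
\end{theorem}

We have not tried to minimize $g$, and we make no claim about the singularities before perfection.

\subsection{Examples}

\begin{enumerate}[label=\textup{(\alph*)}]
\item The system $t_1=0$, $t_1=1$ gives a level $m$ stratum which misses $\mathcal S_g$, inside a level $m-1$ stratum which meets it.
\item The system $t_1t_2=t_1t_3=0$ defines a plane and a line through the origin. The corresponding intersection has two irreducible components of different dimensions passing through one point.
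\item Let $Y$ be the cone over a projective variety. Then the singularity at the vertex of $Y$ occurs on $\mathcal A_{g,B}\cap\mathcal S_g$, up to perfection and smooth factors.
\end{enumerate}

\section{Lifts of a truncated Dieudonn\'e module}\label{sec:lifts}

In this section, $(M,F)$ is a polarized Dieudonn\'e module and $B$ is its level $m$ truncation. We put
\begin{equation*}
K_m\coloneqq\ker\big(\mathrm{Sp}(M)\to\mathrm{Sp}(M/p^mM)\big),\qquad \mathfrak g\coloneqq\mathfrak{sp}(M/pM).
\end{equation*}
The formula $\partial u\coloneqq (u-1)/p^m \bmod p$ defines a surjective homomorphism $\partial:K_m\to\mathfrak g$ with kernel $K_{m+1}$.

\subsection{Two lemmas on crystals}

For any $m\geq1$ and $u_1,u_2\in K_m$, the operator $u_1Fu_2$ has the same level $m$ truncation as $F$. The converse is a polarized form of a lemma of Vasiu, see \cite{Vas06} Section 3.2.

\begin{lemma}\label{lem:lifts}
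Let $m\geq2$, and let $F'$ be another polarized Dieudonn\'e structure on the symplectic module $M$, with $F'\equiv F$ and $V'\equiv V$ modulo $p^m$. Then $F'=u_1Fu_2$ with $u_1,u_2\in K_m$. In particular, $(M,F')\simeq(M,u_2u_1F)$. The same holds over any perfect field.
\end{lemma}

\begin{proof}
The map $\gamma\coloneqq F'F^{-1}$ is symplectic, and
\begin{equation*}
\gamma-1=(F'-F)F^{-1},\qquad \gamma^{-1}-1=V^{-1}(V'-V).
\end{equation*}
The first identity shows that $\gamma=1+p^{m-1}X$ with $X(FM)\subseteq pM$, so that $X\in\mathrm{End}(M)$ and $\gamma\in\mathrm{Sp}(M)$. The second then gives $XM\subseteq FM$. Since $FM/pM$ is Lagrangian, there is a decomposition $M=M'\oplus M''$ into Lagrangians with $FM=M'\oplus pM''$. The reduction of $X$ lies in $\mathfrak g$, kills $M'$ and has image in $M'$. Lift it to $X_0\in\mathfrak{sp}(M)$ with the same two properties, and put $\gamma_0\coloneqq1+p^{m-1}X_0\in\mathrm{Sp}(M)$. Then $u_1\coloneqq\gamma\gamma_0^{-1}$ lies in $K_m$. So does $u_2\coloneqq F^{-1}\gamma_0F$, because $(u_2-1)M\subseteq p^mF^{-1}M'\subseteq p^mM$. Finally, $F'=u_1Fu_2$.
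\end{proof}

Let $\mathcal O\coloneqq W[\varpi]$, where $\varpi^2=p$ and $\sigma(\varpi)=\varpi$. Let $\mathcal N$ be a free $\mathcal O$-module with a finite basis containing two vectors $e_-$ and $e_+$. Let $\lambda$ be the linear automorphism of $\mathcal N[1/p]$ which multiplies $e_\pm$ by $\varpi^{\pm1}$ and fixes the other basis vectors. A bar denotes reduction modulo $\varpi$. Let $\ell$ be the coordinate of $e_-$ on $\overline{\mathcal N}$, and let $\pi$ be the coordinate projection which kills $e_-$ and $e_+$. The next lemma is a variant of the usual computation of the height of a K3 crystal.

\begin{lemma}\label{lem:height}
Let $\Theta$ be a $\sigma$-linear automorphism of $\mathcal N$. Put $v_0\coloneqq\overline\Theta e_-$ and $v_{i+1}\coloneqq\overline\Theta\pi v_i$. The positive powers of $\Phi\coloneqq\Theta\lambda$ are bounded if and only if $\ell(v_i)=0$ for all $i\geq0$.
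\end{lemma}

\begin{proof}
Let $z\in\mathcal N$. If $\ell(\overline z)=0$, then $\Phi z\in\mathcal N$, and its reduction lies in $\overline\Theta\pi\overline z+kv_0$. If $\ell(\overline z)\neq0$, then $\varpi\Phi z\in\mathcal N$, and its reduction lies in $k^\times v_0$.

If all $\ell(v_i)$ vanish, the inverse image in $\mathcal N$ of the span of the $v_i$ is therefore a $\Phi$-stable lattice. Otherwise, let $h$ be minimal with $\ell(v_h)\neq0$, and take $z$ with $\overline z\in k^\times v_0$. For $i\leq h$, the reduction of $\Phi^iz$ lies in $k^\times v_i+\sum_{i'<i}kv_{i'}$. Thus $\varpi\Phi^{h+1}z$ again has reduction in $k^\times v_0$. By iteration, the vectors $\Phi^{i(h+1)}z$ are unbounded.
\end{proof}

\subsection{Comparison with the moduli space}

In this subsection, we add a level structure prime to $p$, and replace all schemes by their perfections. For $n>m$, let $I_n\to\mathcal A_{g,B}$ classify the symplectic isomorphisms from the Dieudonn\'e module of $A[p^n]$ to $M/p^nM$ which commute with $F$ and $V$ modulo $p^m$.

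This morphism is perfectly smooth and surjective. Indeed, before perfection the isomorphisms at level $m$ form a torsor under the automorphism group scheme of the truncated group. Such a torsor is smooth over its quotient by the reduced subgroup, and this quotient maps to the base by a universal homeomorphism. The successive lifts to level $n$ form torsors under $\mathfrak g$.

By transporting $F$ and $V$, we obtain a morphism
\begin{equation*}
\phi:I_n\longrightarrow\mathbf P_n
\end{equation*}
to the perfect affine space of pairs consisting of a $\sigma$-linear and a $\sigma^{-1}$-linear endomorphism of $M/p^nM$.

\begin{proposition}\label{prop:dictionary}
Let $m\geq2$, and let $\Sigma\subseteq\mathfrak g$ be a closed subvariety. Suppose that, for every $u\in K_m$, the module $(M,uF)$ is supersingular if and only if $\partial u\in\Sigma$. Then $\mathcal A_{g,B}\cap\mathcal S_g$ is perfectly equivalent to $\Sigma$.
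\end{proposition}

\begin{proof}
For $X_i=\partial u_i$, the level $m+1$ truncation of $u_1Fu_2$ is the pair
\begin{equation*}
\big(F+p^m(X_1F+FX_2),\ V-p^m(VX_1+X_2V)\big).
\end{equation*}
This defines $\psi:\mathfrak g^2\to\mathbf P_{m+1}$. If the two operators are written as $a\sigma$ and $\sigma^{-1}b$, then $(a,b)$ is an affine-linear function of $(X_1,X_2^{(1)})$. Hence $\psi$ is a trivial affine bundle over a closed subscheme $\mathbf L\subseteq\mathbf P_{m+1}$. By Lemma \ref{lem:lifts}, $\phi$ sends all $k$-points into $\mathbf L$, so it factors through $\mathbf L$. Thus
\begin{equation*}
Q\coloneqq I_{m+1}\times_{\mathbf L}\mathfrak g^2
\end{equation*}
is perfectly smooth and surjective over $\mathcal A_{g,B}$.

By (F3), the operators $u_1Fu_2$ define a morphism $\mathfrak g^2\to\mathcal{BT}_{m+1}$, and $Q$ is the perfection of $\mathcal A_g\times_{\mathcal{BT}_{m+1}}\mathfrak g^2$. Therefore $Q\to\mathfrak g^2$ is perfectly smooth by (F2), and surjective by (F1). The same is true of the morphism $Q\to\mathfrak g$ given by $X_1+X_2$.

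Consider a $k$-point of $Q$. By Lemma \ref{lem:lifts} at level $m+1$, the module of its abelian variety is isomorphic to $(M,u_1'u_1Fu_2u_2')$ with $u_i'\in K_{m+1}$. It is thus isomorphic to $(M,uF)$ with $\partial u=X_1+X_2$. So the inverse images of $\mathcal S_g$ and of $\Sigma$ in $Q$ coincide, and this closed subscheme gives the equivalence.
\end{proof}

The same description locates the truncation strata inside the EO strata. This will not be needed for the proof of Theorem \ref{thm:main}. A closely related orbit description is used in \cite{Vas08} and \cite{NVW}.

\begin{proposition}\label{prop:closed}
Every truncation stratum, and in particular every central leaf, is closed in the EO stratum which contains it.
\end{proposition}

\begin{proof}
Take $m=1$. Let $\mathbf H$ be the perfect algebraic group of symplectic automorphisms of $M/p^nM$ which commute with $F$ and $V$ modulo $p$. The inverse image in $I_n$ of a level $n$ stratum is the inverse image under $\phi$ of an $\mathbf H$-orbit.

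We have $\sigma$-linear bijections $F:B/VB\to FB$ and $V^{-1}:VB\to B/FB$. So the multiset of weights on $B$ of a cocharacter of $\mathbf H$ is stable under multiplication by $p$, and all these weights vanish. Hence the identity component of $\mathbf H$ is unipotent. By the theorem of Kostant and Rosenlicht, the orbits of $\mathbf H$ in the affine scheme $\mathbf P_n$ are closed. We conclude because $I_n\to\mathcal A_{g,B}$ is open and surjective.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section, we fix $m\geq2$ and $r\geq2$, and we put
\begin{equation*}
R\coloneqq14mr^2,\qquad J\coloneqq4rR,\qquad H\coloneqq4J,\qquad D\coloneqq2J+m.
\end{equation*}
Let $\mathcal J$ be the set of the $2r$ multiples of $R$ in the interval $[J/2,J)$. For each $j\in\mathcal J$, we are given $c_j\in\{0,1\}$ and a matrix $G_j\in\mathrm M_r(k)$ whose last row and last column vanish. We lift $G_j$ to a matrix over $W$ with the same property. Let $P$ be the $r\times r$ matrix whose only non-zero entry is a $1$ in position $(r,r)$. We shall construct a module whose supersingular lifts are governed by the equations
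\begin{equation}\label{eq:twisted}
\forall j\in\mathcal J,\qquad S\,G_j\,S^{(j)}=c_jP,
\end{equation}
in a symmetric matrix $S\in\mathrm M_r(k)$.

\subsection{The Dieudonn\'e module}

Let $\mathcal N$ be the free $\mathcal O$-module with symplectic basis
\begin{equation*}
x_i,\ x_i^*\quad(-D\leq i\leq D),\qquad y_{\nu,i},\ y^*_{\nu,i}\quad(1\leq\nu\leq r,\ i\in\mathbb Z/H),
\end{equation*}
where $\langle x_i,x_i^*\rangle=\langle y_{\nu,i},y^*_{\nu,i}\rangle=1$. Its rank is $2g$, where $g=2D+1+rH$ is the integer of Theorem \ref{thm:main}. We call $i$ the \textit{position} of a basis vector. Let $\Psi$ be the $\sigma$-linear automorphism which increases all positions by one, except that
\begin{equation*}
\Psi x_D=x^*_{-D},\qquad \Psi x_D^*=-x_{-D}.
\end{equation*}
We define $\lambda$ as in Section \ref{sec:lifts}, with $e_+=x_D$ and $e_-=x_D^*$, and we put $F\coloneqq\varpi\Psi\lambda$.

We also need the module $\mathcal N_\infty\supset\mathcal N$ in which the $x_i,x_i^*$ are indexed by all of $\mathbb Z$. On $\mathcal N_\infty$, the symbol $\Psi$ denotes the shift without exceptions. For $e\in\mathbb Z$ and $1\leq\nu\leq r$, define
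\begin{equation}\label{eq:a}
a_\nu[e]\coloneqq x^*_{e-2m\nu}+x^*_{e+4mr\nu}+y_{\nu,e}+\sum_{j\in\mathcal J}\sum_{\mu=1}^r\big(G_j^{(e)}\big)_{\nu\mu}\,y^*_{\mu,e+j}.
\end{equation}
Then $\Psi a_\nu[e]=a_\nu[e+1]$. If $0\leq e\leq J$, this vector involves only those $x_i^*$ with $|i|<2J$, so it lies in $\mathcal N$. Let $\Gamma(e',e)$ be the matrix whose $(\mu,\nu)$-entry is $\langle a_\nu[e],a_\mu[e']\rangle$. From \eqref{eq:a} we read off
\begin{equation}\label{eq:Gamma}
\Gamma(e',e)=\begin{cases}
-{}^tG_j^{(e)}&\text{if } e'-e\equiv j \pmod H \text{ with } j\in\mathcal J,\\
G_j^{(e')}&\text{if } e'-e\equiv -j \pmod H \text{ with } j\in\mathcal J,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In particular,
\begin{equation}\label{eq:PGamma}
P\,\Gamma(e',e)=\Gamma(e',e)\,P=0.
\end{equation}
For an $r\times r$ matrix $Z$, consider the linear operator
\begin{equation*}
[Z]_{e',e}:\ z\longmapsto\sum_{\mu,\nu}Z_{\mu\nu}\,\langle z,a_\nu[e]\rangle\,a_\mu[e'].
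\end{equation*}
These operators satisfy
\begin{equation}\label{eq:rules}
[Z']_{e''',e''}[Z]_{e',e}=[Z'\,\Gamma(e'',e')\,Z]_{e''',e},\qquad \Psi[Z]_{e',e}\Psi^{-1}=[Z^{(1)}]_{e'+1,e+1}.
\end{equation}

Let $E\subset\mathcal N$ be the $W$-span of the basis vectors whose position is divisible by $2m$. Let $U\subset E$ be the span of the $2r$ vectors $a_\nu[0]$ and $a_\nu[J]$. Together with the $a_r[j]$ for $j\in\mathcal J$, these vectors are pairwise orthogonal by \eqref{eq:Gamma}. They span a direct summand of $E$, because their components $y_{\nu,e}$ are distinct. Choose a Lagrangian direct summand $L=U\oplus C$ of $E$ containing all of them. Choose a complementary Lagrangian $L'$, with the dual decomposition $L'=U'\oplus C'$. We put
\begin{align*}
M_0&\coloneqq\varpi^{-m}U\oplus\varpi^{2-m}C\oplus\varpi^{m-2}C'\oplus\varpi^mU',\\
M_i&\coloneqq\Psi^i\big(\varpi^{|i|-m}L\oplus\varpi^{m-|i|}L'\big)\qquad\text{for } 1\leq|i|\leq m.
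\end{align*}
Note that $M_{\pm m}=\Psi^{\pm m}E$. The $W$-span of the basis vectors of position $\equiv m \pmod{2m}$ is thus obtained by adding $x_D,x_D^*$ to $M_{-m}$, or by adding $x_{-D},x_{-D}^*$ to $M_m$. We may therefore define
\begin{equation}\label{eq:M}
M\coloneqq Wx_D\oplus Wx_D^*\oplus\bigoplus_{-m\leq i<m}M_i\ =\ Wx_{-D}\oplus Wx_{-D}^*\oplus\bigoplus_{-m<i\leq m}M_i.
\end{equation}
The form is perfect on $M$, and $M\otimes_W\mathcal O[1/p]=\mathcal N[1/p]$. Lastly, we put
\begin{equation*}
X^0\coloneqq-\sum_{j\in\mathcal J}c_j\big([P]_{j,0}+[P]_{0,j}\big),\qquad F_0\coloneqq(1+X^0)F.
\end{equation*}

\begin{lemma}\label{lem:module}
Both $(M,F)$ and $(M,F_0)$ are polarized Dieudonn\'e modules. They have the same level $m-1$ truncation, and $(M,F)$ is supersingular.
\end{lemma}

\begin{proof}
For $-m\leq i<m$, we have $F=\varpi\Psi$ on $M_i$. From $M_i$ to $M_{i+1}$, the exponent of $\varpi$ in front of each of $U,C,C',U'$ changes by $\pm1$. Hence $FM_i\subseteq M_{i+1}$. Moreover $Fx_D=px^*_{-D}$ and $Fx_D^*=-x_{-D}$, so that $FM\subseteq M$. The compatibility with the form is clear. A power of $\Psi\lambda$ fixes every basis vector of $\mathcal N$, so $(M,F)$ is supersingular.

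The operator $X^0$ lies in the symplectic Lie algebra. It maps $E$ into $L$, and kills $L$ and the basis vectors outside $E$. Thus $1+X^0$ is symplectic. The operator $F^{-1}X^0F$ kills every summand of $M$ except $\varpi^{m-1}\Psi^{-1}L'$, which it maps into $\varpi^{m-1}\Psi^{-1}L\subseteq p^{m-1}M_{-1}$. Therefore $F_0\in FK_{m-1}$.
\end{proof}

From now on, $B$ is the level $m$ truncation of $(M,F_0)$. The lattice $M$ has been chosen so that $K_m$ only just preserves $\mathcal N$.

\begin{lemma}\label{lem:window}
Every $u\in K_m$ preserves $\mathcal N$. It acts on $\overline{\mathcal N}$ as $1+X^1$, where
\begin{equation*}
X^1=[S_0]_{0,0}+[T]_{J,0}+[{}^tT]_{0,J}+[S_1^{(J)}]_{J,J}
\end{equation*}
with $S_0,S_1,T\in\mathrm M_r(k)$ and $S_0,S_1$ symmetric. The map $\partial u\mapsto(S_0,T,S_1^{(J)})$ is a linear surjection from $\mathfrak g$ onto the space of all such triples.
\end{lemma}

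\begin{proof}
By \eqref{eq:M}, there is a basis $(z_i)$ of $\mathcal N$ such that $(\varpi^{n_i}z_i)$ is a basis of $M$, with $|n_i|\leq m$. The vectors with $n_i=-m$ form a basis of $U$, and those with $n_i=m$ form a basis of $U'$. Let $(b_{i'i})$ be the matrix of $(u-1)/p^m$ in this basis of $M$. Then
\begin{equation*}
(u-1)z_i=\sum_{i'}\varpi^{2m+n_{i'}-n_i}\,b_{i'i}\,z_{i'}.
\end{equation*}
The exponents are non-negative, and they vanish exactly when $z_i\in U'$ and $z_{i'}\in U$. So $X^1$ is the block $U'\to U$ of $\partial u$. As $\partial u$ runs over $\mathfrak g$, this block runs over all symmetric $2r\times2r$ matrices.
\end{proof}

\begin{remark}
The hypothesis $m\geq2$ is essential here. For $m=1$, the exponents of $C$ and $C'$ in $M_0$ would also be extreme, and we could not confine the perturbations to the small subspace $U$.
\end{remark}

\subsection{The supersingular lifts}

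Fix $u\in K_m$. In this subsection we compute modulo $\varpi$. Put $X\coloneqq X^0+X^1$. Since $X^1X^0=0$, the operator $u(1+X^0)$ reduces to $1+X$. For $\tau\in\mathbb Z$, let $X_\tau\coloneqq\Psi^{-\tau}X\Psi^\tau$, acting on $\overline{\mathcal N}_\infty$. By \eqref{eq:rules}, we may expand formally
\begin{equation}\label{eq:Omega}
\sum_{l\geq1}\ \sum_{\tau_1<\cdots<\tau_l}X_{\tau_l}\cdots X_{\tau_1}=\sum_{d,e\in\mathbb Z}\big[\Omega_d^{(e)}\big]_{e+d,e}.
\end{equation}
Here $\Omega_d$ is the sum of the matrices $Z$ over all terms of the form $[Z]_{d,0}$. The other terms are obtained by translating all the $\tau_i$. Each $X_\tau$ is a sum of operators $[Z]_{e',e}$ with $e,e'\in[-\tau,J-\tau]$. Consequently, every term contributing to $\Omega_d$ satisfies
\begin{equation}\label{eq:degree}
d\leq J-(\tau_l-\tau_1),
\end{equation}
and $\Omega_d$ is a finite sum. Since $R$ divides $J$, $H$ and every $j\in\mathcal J$, formula \eqref{eq:Gamma} shows that $\Omega_d=0$ unless $R$ divides $d$.

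\begin{lemma}\label{lem:output}
The module $(M,uF_0)$ is supersingular if and only if $\Omega_d=0$ for all $d$.
\end{lemma}

\begin{proof}
We have $uF_0=\varpi\Theta\lambda$, where $\Theta\coloneqq u(1+X^0)\Psi$ is a $\sigma$-linear automorphism of $\mathcal N$. The slopes of $uF_0$ have average $1/2$. So they all equal $1/2$ if and only if the positive powers of $\Theta\lambda$ are bounded, and Lemma \ref{lem:height} applies, with $v_0=-x_{-D}$.

Define vectors of $\overline{\mathcal N}_\infty$ by $w_{-D}=x_{-D}$ and $w_\tau=(1+X)\Psi w_{\tau-1}$. The operator $X$ involves no $x_i$ or $x_i^*$ with $|i|\geq D$. Therefore $-v_{\tau+D}$ is obtained from $w_\tau$ by deleting the $x_i,x_i^*$ with $i>D$. Moreover,
\begin{equation*}
\Psi^{-\tau}w_\tau=(1+X_\tau)\cdots(1+X_{-D+1})\,x_0,
\end{equation*}
and $X_{\tau'}x_0=0$ for $\tau'\leq-D$. Thus $\ell(v_{\tau+D})$ vanishes if and only if the coefficient of $x^*_{D-\tau}$ in this product does. The factors $1+X_{\tau'}$ with $\tau'>\tau$ do not change that coefficient, and no $x_i^*$ with $i>2D$ ever occurs. Hence $(M,uF_0)$ is supersingular if and only if every $x_i^*$ has coefficient zero in the image of $x_0$ under \eqref{eq:Omega}.

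By \eqref{eq:a}, the pairing $\langle x_0,a_\nu[e]\rangle$ is $1$ for $e\in\{2m\nu,-4mr\nu\}$, and $0$ otherwise. So the entry $(\Omega_d)_{\mu\nu}$ contributes, after a Frobenius twist, to the coefficient of $x^*_{d+2mi}$ for the four values
\begin{equation*}
i=2r\mu+\nu,\qquad i=\nu-\mu,\qquad i=2r(\mu-\nu),\qquad i=-2r\nu-\mu.
\end{equation*}
All of them satisfy $|2mi|\leq6mr^2<R/2$, so different multiples $d$ of $R$ do not interact. The first value exceeds $2r$, is not divisible by $2r$, and determines $(\mu,\nu)$. The corresponding coefficient is therefore a Frobenius twist of $(\Omega_d)_{\mu\nu}$ alone, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:equations}
The module $(M,uF_0)$ is supersingular if and only if $T=0$, $S_1=-S_0$, and $S=S_0$ satisfies \eqref{eq:twisted}.
\end{proposition}

\begin{proof}
By \eqref{eq:degree}, only terms with $l=1$ contribute to $\Omega_J$, so $\Omega_J=T$. We may thus assume that $T=0$. By \eqref{eq:PGamma}, a product with $l\geq2$ which involves $X^0$ is zero. So $X^0$ contributes $-c_jP$ to $\Omega_j$ and to $\Omega_{-j}$ for each $j\in\mathcal J$, and nothing else.

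The remaining terms of $\Omega_d$ are indexed by sequences of integers $e_1=0,e_2,\ldots,e_l=d$ with marks $\varepsilon_1,\ldots,\varepsilon_l\in\{0,1\}$, such that the times $\tau_i=\varepsilon_iJ-e_i$ increase strictly. The corresponding term is
\begin{equation}\label{eq:term}
S_{\varepsilon_l}^{(e_l)}\,\Gamma(e_l,e_{l-1})\cdots S_{\varepsilon_2}^{(e_2)}\,\Gamma(e_2,e_1)\,S_{\varepsilon_1}^{(e_1)}.
\end{equation}
The condition on the times reads $e_{i+1}-e_i<(\varepsilon_{i+1}-\varepsilon_i)J$. In view of \eqref{eq:Gamma}, we need only consider steps $e_{i+1}-e_i$ of three kinds:
\begin{itemize}
\item an \textit{ascent} $j\in\mathcal J$, allowed exactly when $(\varepsilon_i,\varepsilon_{i+1})=(0,1)$,
\item a \textit{short descent} $-j\in-\mathcal J$, allowed exactly when $(\varepsilon_i,\varepsilon_{i+1})\neq(1,0)$,
\item a \textit{long descent}, which is smaller than $-3J$ and is allowed for all marks.
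\end{itemize}

Suppose first that all $\Omega_d$ vanish. There is a long descent between any two ascents, so a term with at least two ascents has $d<0$. A term with $l\geq3$ and at most one ascent contains a descent, so it has $d<J-J/2$. Hence only one term \eqref{eq:term} contributes to $\Omega_j$ for $j\in\mathcal J$, and we obtain
\begin{equation}\label{eq:ascent}
c_jP=S_1^{(j)}\,\Gamma(j,0)\,S_0=-S_1^{(j)}\,{}^tG_j\,S_0.
\end{equation}
It follows from \eqref{eq:ascent}, its Frobenius twists and \eqref{eq:PGamma} that every term with $l\geq3$ which contains an ascent is zero. Every term with $d=0$ and $l\geq2$ is of this kind. Thus $\Omega_0=S_0+S_1$, so that $S_1=-S_0$. The transpose of \eqref{eq:ascent} is then \eqref{eq:twisted}.

Conversely, suppose that $S_0=S$ and $S_1=-S$, where $S$ satisfies \eqref{eq:twisted}. Fix $e_1,\ldots,e_l$. The sum of the terms \eqref{eq:term} over the allowed marks is
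\begin{equation*}
\Big(\sum(-1)^{\varepsilon_1+\cdots+\varepsilon_l}\Big)\ S^{(e_l)}\,\Gamma(e_l,e_{l-1})\cdots\Gamma(e_2,e_1)\,S.
\end{equation*}
If $l=1$, or if the first step is a long descent, then $\varepsilon_1$ is unconstrained and the sum of signs is zero. Otherwise $e_2=\pm j$ for some $j\in\mathcal J$, and \eqref{eq:twisted} gives
\begin{equation*}
S^{(j)}\,\Gamma(j,0)\,S=-c_jP,\qquad S^{(-j)}\,\Gamma(-j,0)\,S=\big(SG_jS^{(j)}\big)^{(-j)}=c_jP.
\end{equation*}
By \eqref{eq:PGamma}, the product then vanishes if $l\geq3$. For $l=2$, the sum of signs is $-1$ for an ascent, and $1+1-1=1$ for a short descent. In both cases the contribution to $\Omega_{\pm j}$ is $c_jP$, which cancels that of $X^0$. So all $\Omega_d$ vanish, and Lemma \ref{lem:output} concludes the proof.
\end{proof}

\subsection{Removing the Frobenius twists}

Each equation in \eqref{eq:twisted} involves a different power of Frobenius. We cancel these powers against each other by means of auxiliary unknowns.

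\begin{lemma}\label{lem:encoding}
Let $Y$ and $r$ be as in Theorem \ref{thm:main}. The $G_j$ and $c_j$ can be chosen so that the scheme of symmetric solutions of \eqref{eq:twisted} has the same perfection as $\{\pm1\}\times Y\times\mathbb A^1$.
\end{lemma}

\begin{proof}
Add to \eqref{eq:system} the equations $1\cdot t_i=t_i$, so that every $t_i$ occurs as some $\beta_l$. There are now $s'=n+s$ equations, and $r=n+3s'+2$. We name the first $r-1$ columns of $S$
\begin{equation*}
\mathbf 1,\qquad \mathbf t_1,\ldots,\mathbf t_n,\qquad \boldsymbol\xi_l,\ \boldsymbol\eta_l,\ \boldsymbol\zeta_l\quad(1\leq l\leq s').
\end{equation*}
Let $\boldsymbol\alpha_l,\boldsymbol\beta_l,\boldsymbol\gamma_l$ be the linear combinations of $\mathbf 1$ and the $\mathbf t_i$ which correspond to $\alpha_l,\beta_l,\gamma_l$. For column vectors, write $v\otimes w\coloneqq v\,{}^tw$. Thus $P=\epsilon\otimes\epsilon$, where $\epsilon$ is the last basis vector of $k^r$. If $S$ is symmetric with columns $\mathbf s_\nu$, then $SG_jS^{(j)}=\sum(G_j)_{\mu\nu}\,\mathbf s_\mu\otimes\mathbf s_\nu^{(j)}$. So each equation below is of the form \eqref{eq:twisted}.

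We use two consecutive elements $j,j+R$ of $\mathcal J$ for the equations
\begin{equation}\label{eq:one}
\mathbf 1\otimes\mathbf 1^{(j)}=P,\qquad \mathbf 1\otimes\mathbf 1^{(j+R)}=P.
\end{equation}
For each $l$, we use four further consecutive elements $j,\ldots,j+3R$ for the equations
\begin{equation}\label{eq:four}
\begin{aligned}
\boldsymbol\eta_l\otimes\mathbf 1^{(j)}&=\mathbf 1\otimes\boldsymbol\xi_l^{(j)},&\qquad
\boldsymbol\beta_l\otimes\mathbf 1^{(j+R)}&=\mathbf 1\otimes\boldsymbol\xi_l^{(j+R)},\\
\boldsymbol\eta_l\otimes\mathbf 1^{(j+2R)}&=\mathbf 1\otimes\boldsymbol\zeta_l^{(j+2R)},&
\boldsymbol\gamma_l\otimes\mathbf 1^{(j+3R)}&=\boldsymbol\alpha_l\otimes\boldsymbol\zeta_l^{(j+3R)}.
\end{aligned}
\end{equation}
This is possible since $4s'+2\leq2r$. For the unused $j$, we take $G_j=0$ and $c_j=0$.

The equations \eqref{eq:one} say that $\mathbf 1=b\epsilon$ with $b\,b^{(j)}=b\,b^{(j+R)}=1$. Then $b^{(R)}=b$, hence $b^{(j)}=b$, and so $b=\pm1$. The system is invariant under $S\mapsto-S$, so we may assume that $\mathbf 1=\epsilon$.

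A relation $v\otimes\epsilon=\epsilon\otimes w$ means that $v=w\in k\epsilon$. The first three equations of \eqref{eq:four} therefore force all the named columns into $k\epsilon$. Writing $\mathbf t_i=t_i\epsilon$ and so on, they amount to
\begin{equation*}
\xi_l=\beta_l(t)^{(-j-R)},\qquad \eta_l=\beta_l(t)^{(-R)},\qquad \zeta_l=\beta_l(t)^{(-j-3R)}.
\end{equation*}
The fourth equation then becomes $\gamma_l(t)=\alpha_l(t)\beta_l(t)$. By symmetry, the last column of $S$ is determined except for the entry $S_{rr}$, which is free. Hence $S\mapsto(t,S_{rr})$ is a bijection onto $Y\times\mathbb A^1$, and the formulas above show that its inverse is a morphism of perfect schemes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $G_j$ and $c_j$ as in Lemma \ref{lem:encoding}, and let $B$ be the level $m$ truncation of $(M,F_0)$. Lemma \ref{lem:module} gives (i). By Proposition \ref{prop:equations}, the module $(M,F_0)$ satisfies the hypothesis of Proposition \ref{prop:dictionary}. By Lemma \ref{lem:window}, the perfection of the corresponding $\Sigma$ is a trivial affine bundle over the perfect scheme of solutions of \eqref{eq:twisted}. Thus $\Sigma$ is perfectly equivalent to $Y$. This proves (iii), which implies (ii).
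\end{proof}

\section{Truncations up to supersingular factors}\label{sec:stable}

The aim of this section is to show that the only obstruction which cannot be removed by a supersingular factor is the $p$-rank.

\begin{theorem}\label{thm:stable}
Let $m\geq1$, and let $A_1,A_2$ be principally polarized abelian varieties over $k$, of arbitrary dimensions. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are supersingular principally polarized abelian varieties $Z_1,Z_2$ such that $(A_1\times Z_1)[p^m]\simeq(A_2\times Z_2)[p^m]$, compatibly with the polarizations.
\item $A_1$ and $A_2$ have the same $p$-rank.
\end{enumerate}
\end{theorem}

We use a normal form in the spirit of Oort's Cayley-Hamilton method \cite{Oo00}. Let $\Lambda$ be a free $\mathbb Z_p$-module of finite rank with a perfect symmetric form $b$, and let $T$ be a self-adjoint endomorphism. We define a polarized Dieudonn\'e module $\mathbb M(\Lambda,b,T)\coloneqq(\Lambda\oplus\Lambda)\otimes W$ by
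\begin{equation*}
F=\begin{pmatrix}0&-p\\1&T\end{pmatrix}\sigma,\qquad V=\begin{pmatrix}T&p\\-1&0\end{pmatrix}\sigma^{-1},\qquad \langle(x,y),(x',y')\rangle=b(x,y')-b(y,x').
\end{equation*}
An eigenvalue $\theta$ of $T$ contributes the two slopes $\min(v_p(\theta),1/2)$ and $1-\min(v_p(\theta),1/2)$. In particular, the module is supersingular if $T$ is nilpotent.

For a monic $f\in\mathbb Z_p[w]$, put $\Lambda_f\coloneqq\mathbb Z_p[w]/(f)$. Let $b_f(x,y)$ be the coefficient of $w^{\deg f-1}$ in the remainder $xy\bmod f$. This form is perfect, and for an indeterminate $z$ we have the Lagrange identity
\begin{equation}\label{eq:Lagrange}
b_f\big(x,(z-w)^{-1}y\big)=\frac{(xy\bmod f)(z)}{f(z)}.
\end{equation}
Write $\mathbb M^{\pm}(f)\coloneqq\mathbb M(\Lambda_f,\pm b_f,w)$. Its level $m$ truncation depends only on $f$ modulo $p^m$. So this truncation is supersingular whenever $f\equiv w^{\deg f}\pmod{p^m}$.

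\begin{proposition}\label{prop:absorb}
Let $M$ be a polarized Dieudonn\'e module of $p$-rank zero. There is a supersingular module $N$ such that the level $m$ truncation of $M\oplus N$ is supersingular.
\end{proposition}

\begin{proof}
We may assume that $M\neq0$. Let $d_i/h_i$, in lowest terms, be the slopes of $M$ smaller than $1/2$, with multiplicities $h_in_i$. Let $2g_0$ be the multiplicity of $1/2$. Put
\begin{equation*}
f_0\coloneqq\prod_i\big(w^{h_im}-p^{d_im}\big),\qquad f\coloneqq w^{g_0}\prod_i\big(w^{h_i(m+n_i)}-p^{d_i(m+n_i)}\big).
\end{equation*}
Since $d_i\geq1$, both polynomials are congruent to powers of $w$ modulo $p^m$. The modules $M'\coloneqq M\oplus\mathbb M^+(f_0)$ and $\mathbb M^+(f)$ have the same Newton polygon. By (F1), we may identify their polarized isocrystals. Choose $c\geq 0$ such that $p^c\mathbb M^+(f)\subseteq M'\subseteq p^{-c}\mathbb M^+(f)$.

As $w$ is topologically nilpotent in $\Lambda_f$, there is $n\geq\deg f$ such that $a\coloneqq w^n\in\Lambda_f$ is divisible by $p^{m+c}$. Write $w^{2n}=fq+\rho$ with $\deg\rho<\deg f$. Then $q$ is monic, and congruent to a power of $w$ modulo $p^m$. On $\Lambda_f\oplus\Lambda_q$, consider
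\begin{equation*}
T'(x,y)\coloneqq\big(wx-b_q(y,1)\,a,\ wy+b_f(x,a)\big).
\end{equation*}
This operator is self-adjoint for $b_f\oplus(-b_q)$. Its off-diagonal blocks have rank at most one, so by \eqref{eq:Lagrange} its characteristic polynomial is
\begin{equation*}
f(z)\,q(z)\Big(1+\frac{\rho(z)}{f(z)}\cdot\frac1{q(z)}\Big)=z^{2n}.
\end{equation*}
Hence $T'$ defines supersingular operators $F',V'$ on the isocrystal of $\mathbb M^+(f)\oplus\mathbb M^-(q)$. They differ from $F,V$ by off-diagonal blocks divisible by $p^{m+c}$. Therefore they preserve the lattice $M'\oplus\mathbb M^-(q)$, and agree on it with $F,V$ modulo $p^m$.

Thus the level $m$ truncation of $M\oplus\mathbb M^+(f_0)\oplus\mathbb M^-(q)$ is supersingular. We take $N\coloneqq\mathbb M^+(w^{\deg f_0})\oplus\mathbb M^-(w^{\deg q})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Clearly (i) implies (ii). Assume (ii). The module of $A_i$ is then an orthogonal sum $M^{\mathrm{ord}}\oplus M_i$, where $M^{\mathrm{ord}}$ is ordinary and independent of $i$, and $M_i$ has $p$-rank zero. By Proposition \ref{prop:absorb}, there are supersingular $N_i,N_i'$ such that $M_i\oplus N_i$ and $N_i'$ have isomorphic level $m$ truncations. Then $M_1\oplus N_1\oplus N_2'$ and $M_2\oplus N_2\oplus N_1'$ both have the truncation of $N_1'\oplus N_2'$. We conclude by (F1).
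\end{proof}

\section{Applications over finite fields}\label{sec:application}

Let $k=\overline{\mathbb F}_p$, and fix $p$ and $m$. A polarized $\mathrm{BT}_m$-module over $\mathbb F_p$ is given by the matrices over $\mathbb Z/p^m$ of $F$, $V$ and the form. Let $\mathrm{SS}_m$ be the problem of deciding, from these matrices, whether its stratum meets $\mathcal S_g$. The problem $\mathrm{SS}_1$ can be solved in polynomial time: one computes the elementary sequence from the canonical filtration, and applies the reachability criterion of \cite{Mul}.

\begin{corollary}\label{cor:NP}
Let $m\geq2$. Deciding whether polynomials with coefficients in $\mathbb F_p$ have a common zero over $\overline{\mathbb F}_p$ reduces in polynomial time to $\mathrm{SS}_m$. In particular, $\mathrm{SS}_m$ is NP-hard.
\end{corollary}

\begin{proof}
Rewrite the equations as a quadratic system over $\mathbb F_p$, of polynomial size. The matrices $G_j$ then have entries in $\mathbb F_p$, so the construction of Section \ref{sec:proof} can be carried out over $\mathbb Z_p$. The matrices of $B$ are determined by the reduction modulo $p^m$ of a symplectic basis of $E$ adapted to $U,C,C',U'$. Such a basis is found by Gaussian elimination, and $g$ is polynomial in the size of the system. The first assertion thus follows from Theorem \ref{thm:main} (ii). For the second, encode a Boolean variable by $t^2=t$, and a clause of a $3$-SAT instance by the vanishing of a product of three factors $t$ or $1-t$.
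\end{proof}

\begin{corollary}\label{cor:field}
Let $m\geq2$. For every $n\geq1$, there is a polarized $\mathrm{BT}_m$-module $B$ over $\mathbb F_p$, of rank $O(mn^4)$, with the following properties. Its stratum meets the supersingular locus. If $B$ becomes over $\mathbb F_q$ the truncation of a supersingular principally polarized abelian variety defined over $\mathbb F_q$, then $q\equiv1\pmod{2^n}$. In particular, the degree $[\mathbb F_q:\mathbb F_p]$ is at least $2^n/(p^2-1)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the system $t_i^2=t_{i+1}$ for $i<n$, and $t_n=-1$. It has solutions over $k$, and in each of them $t_1$ has order $2^n$. By Lemma \ref{lem:lifts} over $\mathbb F_q$, an abelian variety as in the statement gives an element $u\in K_m$, defined over $W(\mathbb F_q)$, such that $uF_0$ is supersingular. The matrix $S$ of Proposition \ref{prop:equations} then has entries in $\mathbb F_q$, so that $t_1\in\mathbb F_q$ and $2^n$ divides $q-1$. The bound on the degree follows from the inequality $v_2(p^d-1)\leq v_2(p^2-1)+v_2(d)$.
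\end{proof}

\end{document}
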